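\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[top=20mm, bottom=20mm, left=23mm, right=23mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{\vspace{-0.7cm}Long induced paths in planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Esperet, Lemoine and Maffray showed that a planar graph with an $n$-vertex path contains an induced path of length $\Omega(\sqrt{\log n})$, and that one cannot guarantee more than $O(\log n/\log\log n)$. In this note, we close the gap by proving that their upper bound is tight. The same short argument solves the problem for $K_t$-minor-free graphs for every $t\geq 4$: the answer has order $(\log n)^{1/j}$ if $t=2j+2$, and order $(\log n/\log\log n)^{1/j}$ if $t=2j+3$. We also improve the known bounds for graphs which exclude a subdivision or an ordered half-graph.
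\end{abstract}

\section{Introduction}

In 2017, Esperet, Lemoine and Maffray \cite{ELM} studied the following question: if a planar graph contains a path on $n$ vertices, how long an induced path is it forced to have? Continuing the work of Arocha and Valencia \cite{AV} and of Di Giacomo, Liotta and Mchedlidze \cite{DLM} on $3$-connected planar graphs, they proved the lower bound $\Omega(\sqrt{\log n})$, which also holds on any fixed surface. They constructed planar examples in which every induced path has length $O(\log n/\log\log n)$, and left the gap open. (Throughout, the length of a path is its number of vertices. Asymptotic notation refers to $n\to\infty$, with the surface and the parameters $s,t$ fixed.)

Their lower bound was later recovered by a different method by Duron, Esperet and Raymond \cite{DER1}, but to our knowledge it has not been improved. Our first result shows that the examples of \cite{ELM} have the right order of magnitude.

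\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph, or more generally a graph embeddable in a fixed surface. If $G$ contains a path on $n$ vertices, then it contains an induced path of length at least $\big(\frac12-o(1)\big)\frac{\log n}{\log\log n}$.
\end{theorem}

\noindent
This is optimal up to a factor of $4+o(1)$, as we will see below.

The same question has been studied for other minor-closed classes. For graphs of treewidth at most $2$ the answer is $\Theta(\log n)$, and there are graphs of treewidth $2j$ whose induced paths have length $O((\log n)^{1/j})$, see \cite{ELM}. Hilaire and Raymond \cite{HR} proved the lower bound $\Omega((\log n)^{1/(w+1)})$ for graphs of treewidth at most $w$. They also obtained a polylogarithmic bound for $K_t$-minor-free graphs, with an unspecified exponent. The best exponent we are aware of is $\Omega(1/(t\log^2 t))$, due to Duron, Esperet and Raymond \cite{DER2}. We settle both problems up to a constant factor.

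\begin{theorem}\label{thm:minor}
For $t\geq 4$, let $f_t(n)$ be the largest $k$ such that every $K_t$-minor-free graph containing a path on $n$ vertices has an induced path of length $k$. Then, for every fixed $j\geq 1$,
\[f_{2j+2}(n)=\Theta\Big((\log n)^{1/j}\Big)\qquad\text{and}\qquad f_{2j+3}(n)=\Theta\Big(\Big(\frac{\log n}{\log\log n}\Big)^{1/j}\Big).\]
The same estimates hold if $K_t$-minor-free graphs are replaced by graphs of treewidth at most $t-2$.
\end{theorem}

The bound of \cite{DER2} holds under the weaker assumption that there is no subdivision of $K_t$, and we improve it in this generality as well. Our method also applies to induced minors, that is, graphs obtained by deleting vertices and contracting edges.

\begin{theorem}\label{thm:subdivision}
Let $s,t\geq 2$ and let $G$ be a graph containing a path on $n$ vertices.
\begin{itemize}
\item[(i)] If $G$ contains no subdivision of $K_t$, then it has an induced path of length $\Omega\big(\big(\frac{\log n}{\log\log n}\big)^{1/\lceil t/2\rceil}\big)$.
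\item[(ii)] If $G$ has no $K_{s,s}$ subgraph and no $K_{t,t}$ induced minor, then it has an induced path of length $\Omega((\log n)^{c})$ for some $c=c(s,t)>0$.
\end{itemize}
\end{theorem}

\noindent
By Theorem~\ref{thm:minor}, the exponent in (i) cannot exceed $1/(\lfloor t/2\rfloor-1)$ for $t\geq 4$. Hence the best exponent is asymptotic to $2/t$ as $t$ grows, although we do not determine it exactly.

These questions go back to Galvin, Rival and Sands \cite{GRS}, who proved that a $K_{s,s}$-free graph with a long path has a long induced path. In that setting, Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} obtained the bound $\Omega(\log\log n/\log\log\log n)$. The argument of \cite{GRS} needs less than $K_{s,s}$-freeness. Order the vertices along the given path, and say that $a_1<b_1<\dots<a_s<b_s$ form an \emph{ordered half-graph of size $s$} if $a_ib_j$ is an edge whenever $i\leq j$. Forbidding an ordered half-graph already forces a long induced path, but the best bound we know of in this generality is $\Omega((\log\log\log n)^{1/3})$, see \cite{DER1}. We improve this exponentially.

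\begin{theorem}\label{thm:half}
Let $G$ be an $n$-vertex graph whose vertices are ordered along a Hamilton path. If $G$ has no ordered half-graph of size $s$, then it has an induced path of length at least $(1-o(1))\frac{\log\log n}{\log (2s)}$.
\end{theorem}

\noindent
For $s\geq 5$ this is tight up to a factor of $O(\log\log\log n)$. Indeed, Cou\"etoux, Defrain and Raymond \cite{CDR} constructed $2$-degenerate graphs with a Hamilton path whose induced paths have length $O(\log\log n\cdot\log\log\log n)$, while a half-graph of size $5$ contains $K_{3,3}$.

Our proof bears some resemblance to the argument of \cite{HMST}, where an induced path is produced by a random walk. That argument has two ingredients. First, the past of the walk is rarely adjacent to many of the possible next steps, since this would create a forbidden subgraph. Second, this is known directly in only one direction, and one reverses the walk to exploit it. We use a walk through nested intervals of the long path. At each step, the part already built on the left or the part already built on the right misses one of the options, since otherwise we find a forbidden minor. We cannot control which side it is, so at the end we reverse the order if necessary. Here the steps can be chosen greedily, and no randomness is needed. The device of growing two paths around a shrinking interval also appears in the work of Duron, Esperet and Raymond \cite{DER1} on forbidden ordered matchings.

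\section{Finding long induced paths}

This section contains four lemmas, followed by the proofs of the theorems. By passing to the subgraph induced on the given path, we may assume that our graphs are \emph{traceable}. This means that the vertex set is $\{1,\dots,n\}$ and that $i$ is adjacent to $i+1$ for every $i<n$. In particular, every interval induces a connected traceable subgraph. We write $X<Y$ if all vertices of $X$ precede all vertices of $Y$. Intervals $C_1<\dots<C_m$ are \emph{consecutive} if their union is an interval. A vertex or a set $X$ \emph{sees} a set $Y$ if there is an edge between them. We often use that a shortest path between two vertices of an induced subgraph is an induced path.

\begin{lemma}\label{lemma:walk}
Let $k,M\geq 2$ and let $G$ be a traceable graph with no induced path of length more than $k$. Suppose that $V(G)$ is partitioned into $M^{2k-2}+2$ intervals, called cells. Then there are consecutive intervals $C_1<\dots<C_M$, each a union of cells, and connected sets $A<C_1$ and $B>C_M$ of size at most $2k^2$, such that both $A$ and $B$ see every $C_i$.
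\end{lemma}
\begin{proof}
We construct intervals $I_0\supset I_1\supset\cdots$ and sets $A_0\subseteq A_1\subseteq\cdots$ and $B_0\subseteq B_1\subseteq\cdots$ with the following properties. The interval $I_i$ is a union of $M^{2k-2-i}$ cells. The sets $A_i<I_i$ and $B_i>I_i$ are connected, have at most $1+ik$ vertices each, and contain $\min I_i-1$ and $\max I_i+1$, respectively. To start, let $I_0$ be the union of all cells but the first and the last, and let $A_0=\{\min I_0-1\}$ and $B_0=\{\max I_0+1\}$.

Given $i<2k-2$, split $I_i$ into $M$ consecutive intervals with the same number of cells. If both $A_i$ and $B_i$ see all of them, we are done, as $1+ik\leq 2k^2$. Otherwise, let $I_{i+1}$ be one of these intervals which is not seen by $A_i$ or not seen by $B_i$. In the first case we call $i$ a \emph{left step}, and in the second a \emph{right step}. Consider the interval formed by the vertices of $I_i$ preceding $I_{i+1}$. If it is empty, put $A_{i+1}=A_i$. If not, obtain $A_{i+1}$ from $A_i$ by adding a shortest path inside this interval between its first and last vertices. This path is induced, so it has at most $k$ vertices. Define $B_{i+1}$ symmetrically. All the required properties are maintained.

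Suppose that the walk completes all $2k-2$ steps. Reversing the order of the vertices exchanges left and right, so we may assume that there are at least $k-1$ left steps. Let $z=\min I_{2k-2}$ and $U=A_{2k-2}\cup\{z\}$. The set $U$ is connected. Let $P$ be a shortest path in $G[U]$ from the vertex of $A_0$ to $z$.

For a left step $i$, look at the first vertex of $P$ outside $A_i$. It has a neighbour in $A_i$, so it does not belong to $I_{i+1}$. Since $U\setminus A_{i+1}\subseteq I_{i+1}$, it must lie in $A_{i+1}\setminus A_i$. The sets $A_{i+1}\setminus A_i$ are pairwise disjoint and avoid both ends of $P$. Hence $P$ is an induced path with at least $(k-1)+2$ vertices, a contradiction.
\end{proof}

Let $N_F(k)$ be the maximum number of vertices of an $F$-minor-free traceable graph with no induced path of length more than $k$. Let $F^+$ be the graph obtained from $F$ by adding two vertices which are adjacent to each other and to all vertices of $F$.

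\begin{lemma}\label{lemma:recursion}
If $k\geq 2$ and $N_F(k)$ is finite, then $N_{F^+}(k)+2\leq (N_F(k)+2)^{2k}$.
\end{lemma}
\begin{proof}
Put $M=N_F(k)+2$. Let $G$ be a traceable graph with at least $M^{2k-2}+2$ vertices and no induced path of length more than $k$. We show that $G$ has an $F^+$ minor. This suffices, as $M^{2k-2}+3\leq M^{2k}$.

Partition $V(G)$ into $M^{2k-2}+2$ intervals, and take $A,B,C_1,\dots,C_M$ from Lemma~\ref{lemma:walk}. Let $Q$ be the graph obtained from $G[C_1\cup\dots\cup C_{M-1}]$ by contracting each $C_i$ to a vertex. Then $Q$ is traceable and has $N_F(k)+1$ vertices.

Suppose that $C_{i_1},\dots,C_{i_p}$ form an induced path in $Q$. A shortest path from $C_{i_1}$ to $C_{i_p}$ inside the union of these $p$ sets has to visit each of them, and it is induced in $G$. So $p\leq k$. By the definition of $N_F(k)$, it follows that $Q$ has an $F$ minor.

Finally, $A$ and $B\cup C_M$ are disjoint connected sets. They see each other because $A$ sees $C_M$, and they both see each of $C_1,\dots,C_{M-1}$. Adding them as branch sets turns the $F$ minor into an $F^+$ minor.
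\end{proof}

The next lemma shows that this recursion is essentially sharp. The construction is a variant of those in \cite{ELM}, and we include the proof since it treats all values of $t$ at once.

\begin{lemma}\label{lemma:construction}
Let $p\geq 3$ and let $F$ be a traceable graph with $m$ vertices, treewidth at most $w$, and no induced path of length more than $p$. For every $r\geq 0$, there is a traceable graph $G_r$ with $(m+1)^r+1$ vertices, treewidth at most $w+2$, and no induced path of length more than $p+2r$. If $F$ is a path, then $G_r$ is planar.
\end{lemma}
\begin{proof}
Each $G_r$ will have a Hamilton path whose two ends, called \emph{terminals}, are adjacent. Let $G_0$ be a single edge. For $r\geq 1$, start with $F^+$ and let its two new vertices $a,b$ be the terminals. Extend the Hamilton path of $F$ to a Hamilton path of $F^+$ from $a$ to $b$. Onto each of the $m+1$ edges of this path, glue a new copy of $G_{r-1}$ by identifying its terminals with the ends of the edge. Replacing these edges by the Hamilton paths of the copies gives a Hamilton path of $G_r$ with $(m+1)^r$ edges. The graph $F^+$ has treewidth at most $w+2$, and it is planar if $F$ is a path. Gluing along an edge preserves both properties.

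Let $X=V(F^+)$ and let $P$ be an induced path in $G_r$. If $P$ left $X$ and later returned, it would do so through the two terminals of a copy of $G_{r-1}$, and the edge between them would be a chord. So $P\cap X$ is either empty or a subpath. In the latter case, the rest of $P$ consists of at most two tails. Each tail, together with the vertex of $X$ at which it is attached, is an induced path in a copy of $G_{r-1}$ starting at a terminal.

If $P$ starts at a terminal of $G_r$, then it has at most one tail. Also $|P\cap X|\leq 2$, since a terminal is adjacent to all other vertices of $X$. By induction on $r$, such a path has at most $r+2$ vertices. Consequently, every tail has at most $r$ vertices outside $X$.

Now let $P$ be arbitrary. If it avoids $X$, then it lies in a copy of $G_{r-1}$ and we are done by induction. Otherwise $P\cap X$ is either an induced path in $F$, or it contains a terminal and has at most $3$ vertices. In both cases $|P|\leq p+2r$.
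\end{proof}

For Theorem~\ref{thm:subdivision}, we need to replace the sets $A$ and $B$ by single vertices. An \emph{$(h,m)$-comb} consists of $m$ consecutive intervals and $h$ vertices outside of them, called \emph{hubs}, such that every hub sees every interval. Note that merging two neighbouring intervals of a comb gives another comb.

\begin{lemma}\label{lemma:comb}
Let $k\geq 2$, $j\geq 1$ and $m\geq 4k^4$. Every traceable graph with at least $m^{(4k)^j}$ vertices and no induced path of length more than $k$ contains a $(2j,m)$-comb.
\end{lemma}
\begin{proof}
The graph contains a $(0,m^{(4k)^j})$-comb. So it is enough to show that an $(h,\ell^{4k})$-comb with $\ell\geq 4k^4$ yields an $(h+2,\ell)$-comb, and to apply this $j$ times.

Let $M=4k^4\ell\leq \ell^2$. As $M^{2k-2}+2\leq \ell^{4k}$, we can merge intervals of the given comb until exactly $M^{2k-2}+2$ remain. Apply Lemma~\ref{lemma:walk} to the subgraph induced on their union, with these intervals as cells. Each of the resulting intervals $C_1,\dots,C_M$ is seen by all the old hubs, by a vertex of $A$ and by a vertex of $B$. Since $|A||B|\leq 4k^4$, there are $a\in A$ and $b\in B$ such that at least $\ell$ of the $C_i$ are seen by both $a$ and $b$. Merge $C_1,\dots,C_M$ into $\ell$ consecutive intervals, each containing such a $C_i$. Adding $a$ and $b$ to the hubs gives an $(h+2,\ell)$-comb.
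\end{proof}

We now deduce the theorems. In all the lower bounds, $G$ is traceable with $n$ vertices, $n$ is large, and $k\geq 2$ is the length of a longest induced path in $G$. We may assume that $k\leq\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}.]
By Euler's formula, a graph embeddable in a surface of Euler genus $g$ has no $K_{3,m}$ minor, where $m=2g+3$. As $K_{3,m}$ is a subgraph of $(K_{1,m})^+$, we have $n\leq N_{(K_{1,m})^+}(k)$.

Next, observe that $N_{K_{1,m}}(k)\leq mk$. Indeed, run a breadth-first search in a connected graph with no $K_{1,m}$ minor and no induced path of length more than $k$. There are at most $k$ layers. Each has at most $m$ vertices, since we can contract all earlier layers to a single vertex. Lemma~\ref{lemma:recursion} now gives $n\leq (mk+2)^{2k}$. Hence $\log n\leq (2+o(1))k\log\log n$, as required.
\end{proof}

\noindent
For the corresponding upper bound, apply Lemma~\ref{lemma:construction} to a path $F$ with $\lceil r/\log r\rceil$ vertices. We get traceable planar graphs with $e^{(1-o(1))r\log r}$ vertices whose induced paths have length at most $(2+o(1))r$. Thus the constant $\frac12$ in Theorem~\ref{thm:planar} cannot be replaced by anything larger than $2$.

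\begin{proof}[Proof of Theorem~\ref{thm:minor}.]
Graphs of treewidth at most $t-2$ are $K_t$-minor-free. It is therefore enough to prove the lower bounds for $K_t$-minor-free graphs and the upper bounds for graphs of treewidth at most $t-2$.

A traceable graph with no $K_2$ minor is a single vertex, and one with no $K_3$ minor is a path. So $N_{K_2}(k)=1$ and $N_{K_3}(k)=k$. Since $(K_t)^+=K_{t+2}$, applying Lemma~\ref{lemma:recursion} $j$ times gives
\[N_{K_{2j+2}}(k)\leq 3^{(2k)^j}\qquad\text{and}\qquad N_{K_{2j+3}}(k)\leq (k+2)^{(2k)^j}.\]
Taking logarithms and using $k\leq\log n$, we obtain both lower bounds.

For the upper bounds, fix $r\geq 3$. Let $F_0$ be a single vertex if $t=2j+2$, and a path with $r$ vertices if $t=2j+3$. Let $F_{i+1}$ be the graph $G_r$ obtained by applying Lemma~\ref{lemma:construction} to $F_i$. Then $F_j$ is traceable, has treewidth at most $t-2$, and has no induced path of length more than $(2j+1)r$. It has at least $2^{r^j}$ vertices in the first case and at least $r^{r^j}$ vertices in the second. Take the smallest $r$ for which this number is at least $n$. Then $r=O((\log n)^{1/j})$ and $r=O((\log n/\log\log n)^{1/j})$, respectively, which completes the proof.
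\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivision}.]
(i) Let $j=\lceil t/2\rceil$ and $m=\max\{4k^4,t^2\}$. A $(2j,m)$-comb contains a subdivision of $K_t$: choose $t$ hubs, and join each pair of them by a path through its own interval. So Lemma~\ref{lemma:comb} gives $n<m^{(4k)^j}$. As $\log m=O(\log\log n)$, the bound follows.

(ii) We use the random walk lemma of Hunter, Milojevi\'c, Sudakov and Tomon \cite[Lemma 2.2]{HMST}. It states that a $K_{s,s}$-free graph of minimum degree at least $d$ has an induced path of length at least $d^{1/(2s)}/(2s)$. Applied to the induced subgraphs of $G$, it shows that $G$ is $d$-degenerate for $d=(2sk)^{2s}$. Choose $j$ such that $2j$ is at least the Ramsey number $R(2s,t)$, and let $m=\max\{4k^4,t(4jkd+1)\}$.

Suppose that $G$ contains a $(2j,m)$-comb. Since $G$ has no $K_{2s}$, some $t$ hubs are pairwise non-adjacent. In each interval, choose a neighbour of every hub, and join one of these neighbours to the others by shortest paths inside the interval. This gives $m$ disjoint connected sets, each of size at most $2jk$ and seen by every hub. Their union spans at most $2jkdm$ edges, so on average each set sees at most $4jkd$ others. By Tur\'an's theorem, there are $t$ sets with no edges between them. Together with the $t$ non-adjacent hubs, they form a $K_{t,t}$ induced minor, a contradiction. Hence $n<m^{(4k)^j}$ by Lemma~\ref{lemma:comb}. Since $m=k^{O(1)}$, we may take any $c<1/j$.
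\end{proof}

The last proof has two stages, like that of \cite{HMST}. A walk through nested intervals first reduces the problem to a sparse situation. We then make a logarithmic pass in the spirit of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NOdM}.

\begin{proof}[Proof of Theorem~\ref{thm:half}.]
Let $T=\big\lfloor\frac{\log n}{4s\log\log n}\big\rfloor$ and $L=(\log n)^{2s}$. We construct intervals $V(G)=I_0\supset I_1\supset\dots\supset I_T$ and paths $S_0,\dots,S_{T-1}$, called \emph{segments}, each with at most $k$ vertices.

Suppose that $I_i$ and $S_0,\dots,S_{i-1}$ have been chosen. For every set of at most $s$ vertices of these segments which has a common neighbour in $I_i$, \emph{mark} its first common neighbour in $I_i$. The empty set is included, so $\min I_i$ is marked. At most $(kT+1)^s\leq L$ vertices are marked in this step. Let $I_{i+1}$ be a largest subinterval of $I_i$ containing none of them. Then $|I_{i+1}|\geq |I_i|/(2L)$ provided that $|I_i|\geq 2L$. This condition holds throughout, because $(2L)^T\leq n^{1/2+o(1)}$. Let $S_i$ be a shortest increasing path from $\min I_i$ to $\min I_{i+1}-1$. A chord would give a shorter increasing path, so $S_i$ is induced and has at most $k$ vertices. Together, the segments form an increasing path $Z$.

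\begin{claim}\label{claim:segments}
Every vertex $w\in S_j$ sees at most $2s-1$ of the segments $S_0,\dots,S_{j-1}$.
\end{claim}
\begin{proof}
Suppose that $w$ sees $2s$ of them. Taking every other one, we find neighbours $a_1\in S_{i_1},\dots,a_s\in S_{i_s}$ of $w$ such that $i_\ell+2\leq i_{\ell+1}$ for $\ell<s$, and $i_s+2\leq j$. For each $\ell\leq s$, the vertex $w$ lies in $I_{i_\ell+2}$ and is a common neighbour of $a_1,\dots,a_\ell$. Let $b_\ell$ be their first common neighbour in $I_{i_\ell+1}$. Then $b_\ell\leq w$, and $b_\ell\notin I_{i_\ell+2}$ because $b_\ell$ was marked. So $b_\ell$ precedes $I_{i_\ell+2}$. Since $a_\ell$ precedes $I_{i_\ell+1}$, and $a_{\ell+1}\in I_{i_\ell+2}$ when $\ell<s$, we get $a_1<b_1<\dots<a_s<b_s$. This is an ordered half-graph of size $s$, a contradiction.
\end{proof}

We now build an induced path $w_1>w_2>\cdots$ in $G[Z]$. Along with $w_1,\dots,w_p$, we keep a subpath $J_p$ of $Z$ which ends just before $w_p$ and contains no neighbour of $w_1,\dots,w_{p-1}$. Let $\mu_p$ be the number of segments contained in $J_p$. Start with the last vertex $w_1$ of $Z$ and $J_1=Z-w_1$, so that $\mu_1+1\geq T$.

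Suppose that $\mu_p\geq 2s$. By Claim~\ref{claim:segments}, the segments in $J_p$ not seen by $w_p$ form at most $2s$ runs of successive segments. One such run $R$ consists of at least $(\mu_p-2s+1)/(2s)$ segments. The last vertex of $J_p$ is adjacent to $w_p$, so we can let $w_{p+1}$ be the first neighbour of $w_p$ in $J_p$ after $R$. Let $J_{p+1}$ be the subpath of $Z$ from the beginning of $R$ to the vertex just before $w_{p+1}$. Then $w_1,\dots,w_{p+1}$ is an induced path, $J_{p+1}$ contains no neighbour of $w_1,\dots,w_p$, and $\mu_{p+1}+1\geq(\mu_p+1)/(2s)$.

When the process stops, we have $T/(2s)^{p-1}\leq\mu_p+1\leq 2s$. Therefore
\[k\geq p\geq\frac{\log T}{\log (2s)}=(1-o(1))\frac{\log\log n}{\log (2s)}.\qedhere\]
\end{proof}

\end{document}
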